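\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\colim}{colim}

\title[Compact cores]{On compact cores and Poincar\'e duality in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a four-dimensional form of Scott's compact core theorem. An open $4$-manifold of finite homotopy type is homotopy equivalent to a Poincar\'e pair bounded by a $3$-manifold, provided that certain projective class groups vanish. Nothing is assumed about its ends. One application addresses a question of Davis and Hillman: under the same proviso, and with vanishing surgery obstructions, the groups of aspherical Poincar\'e $4$-pairs with nonempty manifold boundary are exactly the subgroups of type $F$ and infinite index in four-dimensional Poincar\'e duality groups. We also show that in each dimension $n\ge5$ some simply connected open manifold of finite homotopy type has no compact core, even homologically.
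\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1973 Scott proved that a $3$-manifold with finitely generated fundamental group contains a compact submanifold with the same fundamental group \cite{Scott}. His theorem reduces many questions about open $3$-manifolds, and about subgroups of $3$-manifold groups, to the compact case. By a \emph{compact core} of a manifold we mean a compact submanifold of codimension zero whose inclusion is a homotopy equivalence.

In dimension four, finite generation is too weak a hypothesis, as the Kleinian groups of Kapovich and Potyagailo show \cite{KP}. One has to assume that the manifold has finite homotopy type. Even then a compact core need not exist, by an example of Venema \cite{Venema}. There remains the question of whether the \emph{homotopy type} of such a manifold is that of a compact $4$-manifold, or at least that of a Poincar\'e pair of dimension four. For aspherical manifolds this is related to the comparison between the action dimension of a group and its cocompact version \cite{OS}.

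Davis and Hillman \cite{DH} recently approached the subject from the other side. They ask which groups $\pi$ are fundamental groups of aspherical Poincar\'e $4$-pairs. Groups with a finite two-dimensional classifying space always occur, and they reduce the case $H^2(\pi;\Z\pi)=0$ to Poincar\'e duality pairs of groups. Their Question~4 asks what can be said about the remaining one-ended groups, those of cohomological dimension three with $H^2(\pi;\Z\pi)\ne0$. The purpose of this paper is to construct Poincar\'e boundaries by a method which needs no assumption on $H^2(\pi;\Z\pi)$ and no assumption on the ends.

We use Wall's notion of Poincar\'e pair \cite{Wall1}. If $Y\to X$ is a map, then $(X,Y)$ stands for the pair formed with its mapping cylinder. An \emph{open manifold} is a connected noncompact topological manifold without boundary. We write $\lambda$ for the equivariant intersection form of a $4$-manifold.

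\begin{definition}\label{def_hyp}
A \emph{hyperbolic family} in a connected $4$-manifold $N$ is a locally finite family of maps $u_j,v_j\colon S^2\to\Int N$, $j\in J$, with chosen lifts to the universal cover, such that
\[
\lambda(u_i,u_j)=\lambda(v_i,v_j)=0,\qquad \lambda(u_i,v_j)=\delta_{ij}.
\]
A pair $(X,Y)$ is \emph{stably a manifold} if it is homotopy equivalent to a pair $(M\cup\bigcup e^3,\partial M)$, where $M$ is a compact connected $4$-manifold and the $3$-cells are attached along the spheres of a hyperbolic family.
\end{definition}

\begin{remark}
Such a pair is a finite Poincar\'e pair of dimension four (Lemma \ref{lem_dual}). Conversely, a finite Poincar\'e $4$-pair bounded by a $3$-manifold is stably a manifold whenever it admits a normal map, rel boundary, with zero surgery obstruction \cite[chap.~5]{Wall2}. The boundary is allowed to be empty.
\end{remark}

\begin{definition}
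A group $\pi$ is \emph{$K_0$-trivial} if $\wt K_0(\Z\nu)=0$ for every finitely generated subgroup $\nu\le\pi$.
\end{definition}

\begin{remark}
The Farrell--Jones conjecture predicts that all torsion-free groups are $K_0$-trivial. This is known for torsion-free subgroups of hyperbolic groups \cite{BLR}, of CAT(0) groups \cite{BL} and of virtually solvable groups \cite{Wegner}, and for torsion-free discrete subgroups of $GL_m(\mathbb R)$ \cite{FJ}.
\end{remark}

\begin{bigthm}[Poincar\'e Cores]\label{thm_core}
Let $W$ be an open $4$-manifold with the homotopy type of a finite complex. Assume $\pi_1(W)$ is $K_0$-trivial. Then there are a nonempty closed $3$-manifold $Y$ and a map $Y\to W$ such that $(W,Y)$ is a Poincar\'e pair of dimension four. Moreover, $(W,Y)$ is stably a manifold.
\end{bigthm}

When topological surgery is available we obtain a manifold. Recall that elementary amenable groups are good in the sense of Freedman and Quinn \cite{FQ}.

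\begin{bigcor}\label{cor_good}
In Theorem \ref{thm_core}, assume further that $\pi_1(W)$ is good and has no orientation-reversing element of order two. Then $W$ is homotopy equivalent to a compact topological $4$-manifold.
\end{bigcor}

For example, this applies whenever $\pi_1(W)$ is torsion-free and virtually solvable. Our next result concerns the question of Davis and Hillman. A group has \emph{type $F$} if it has a finite classifying space.

\begin{bigthm}[Subgroups]\label{thm_group}
Let $\pi$ be a $K_0$-trivial group of type $F$. The following statements are equivalent.
\begin{enumerate}
\item $\pi=\pi_1(X)$ for some pair $(X,Y)$ which is stably a manifold, where $X$ is aspherical and $Y\neq\emptyset$.
\item $\pi$ is a retract of infinite index in $\pi_1(P)$, for some aspherical Poincar\'e $4$-complex $P$ which is stably a manifold.
\item $\pi$ is a subgroup of infinite index in such a group $\pi_1(P)$.
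\end{enumerate}
\end{bigthm}

\begin{bigcor}\label{cor_action}
Let $\pi$ be a $K_0$-trivial group of type $F$ which acts freely and properly on a contractible $4$-manifold. Then $\pi$ is the fundamental group of an aspherical Poincar\'e $4$-pair, and $\pi$ is a retract of a four-dimensional Poincar\'e duality group of type $F$.
\end{bigcor}

In particular, Corollary \ref{cor_action} holds for every discrete group of type $F$ of isometries of real hyperbolic $4$-space or of the complex hyperbolic plane. Geometric finiteness is not required.

\begin{remark}
The limits of these results should be stated. We do not prove that $W$ is homotopy equivalent to a compact \emph{manifold} when its fundamental group is not good. The gap between Poincar\'e complexes and manifolds is a real one in this dimension; see \cite{OAI} for the closed aspherical case. We also do not know whether the hypothesis on $\wt K_0$ can be dropped. It is used only for $\pi_1(W)$ and for one subgroup attached to each end.
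\end{remark}

Theorems \ref{thm_core} and \ref{thm_group} both follow from the next statement. Theorem \ref{thm_core} is the case of the empty family.

\begin{bigthm}[Hyperbolic Families]\label{thm_main}
Let $W$ be obtained from an open $4$-manifold $N$ by attaching $3$-cells along a hyperbolic family. Assume $W$ is finitely dominated and $\pi_1(W)$ is $K_0$-trivial. Then there are a nonempty closed $3$-manifold $Y$ and a map $Y\to W$ such that $(W,Y)$ is stably a manifold.
\end{bigthm}

The manifold $Y$ is not constructed inside $W$. Our last result shows that in higher dimensions one cannot hope for an embedded core even at the level of homology.

\begin{bigthm}[No Homological Core]\label{thm_high}
For each $n\ge5$ there is a simply connected open subset $W\subset S^n$, of finite homotopy type, with the following property. There is no compact submanifold $M\subset W$ of codimension zero for which $H_*(M;\Z)\to H_*(W;\Z)$ is an isomorphism.
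\end{bigthm}

\begin{out}
Section \ref{sec_prelim} collects some algebra and a criterion for duality. In Section \ref{sec_ends} we show that the complement of a large compact set falls into blocks which do not split any further. Theorem \ref{thm_main} is proved in Section \ref{sec_boundary} by two rounds of surgery on a cross-section, performed one block at a time. Corollaries \ref{cor_good} and \ref{cor_action} and Theorem \ref{thm_group} are proved in Section \ref{sec_app}, and Theorem \ref{thm_high} in Section \ref{sec_high}. In Section \ref{sec_history} we compare our results with earlier work.
\end{out}

\section{Preliminaries}\label{sec_prelim}

\subsection{Perfect complexes}
Chain complexes over a ring are regarded as objects of its derived category. We write $K[k]$ for a module $K$ placed in degree $k$. A complex is \emph{perfect} if it is isomorphic to a bounded complex of finitely generated projective modules. A complex $C$ is perfect if and only if $\Hom(C,-)$ commutes with direct sums \cite[prop.~6.4]{BN}. In particular, cones and direct summands of perfect complexes are perfect. A morphism from a perfect complex to a filtered union of complexes factors through one of them.

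\begin{lemma}\label{lem_induce}
Let $\nu\le\pi$ be a subgroup, let $C$ be a $\Z\nu$-complex and set $C'=\Z\pi\otimes_{\Z\nu}C$. If $C'$ is perfect, then so is $C$. If $H^k(C';B)=0$ for all $\Z\pi$-modules $B$, then $H^k(C;B)=0$ for all $\Z\nu$-modules $B$.
\end{lemma}

\begin{proof}
As a $\Z\nu$-bimodule, $\Z\nu$ is a summand of $\Z\pi$. Hence the functor $\Hom_{\Z\nu}(C,-)$ is a retract of $\Hom_{\Z\pi}(C',\Z\pi\otimes_{\Z\nu}-)$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem_two}
Let $C$ be a perfect $\Z\nu$-complex, where $\wt K_0(\Z\nu)=0$. Suppose $H_k(C)=0$ for $k\le1$, and $H^k(C;B)=0$ for $k\ge4$ and all $B$. Then $C$ is isomorphic to a complex $F_3\to F_2$ of finitely generated free modules in degrees $3$ and $2$.
\end{lemma}

\begin{proof}
Take $C$ bounded and finitely generated projective. If its lowest degree is at most $1$, the differential into that degree is onto, and can be split off. If its highest degree $m$ is at least $4$, then $H^m(C;C_m)=0$ says that the differential out of that degree is split injective, so it can be split off too. We are left with $P_3\to P_2$. Adding a complex $Q\xrightarrow{=}Q$ makes $P_2$ free. Then $P_3$ is stably free, and a second addition, with $Q$ free, finishes the proof.
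\end{proof}

\subsection{Kernels and forms}
Fix a connected finitely dominated space $W$ with fundamental group $\pi$, and a character $w\colon\pi\to\{\pm1\}$. Give $\Lambda=\Z\pi$ the involution $\bar g=w(g)g^{-1}$. For a space $A$ over $W$, let $\wt A$ be the pullback of the universal cover and let $C(A)$ be the singular chain complex of $\wt A$. The same notation is used for pairs. An arbitrary map is treated as an inclusion by means of its mapping cylinder.

Let $M$ be a $4$-manifold over $W$ whose orientation character is the pullback of $w$. Then $\wt M$ is oriented, and we write $x\cdot y$ for intersection numbers in $\wt M$. The formula
\[
\lambda(x,y)=\sum_{g\in\pi}(g^{-1}x\cdot y)\,g
\]
defines a hermitian form on $H_2(\wt M)$. We say that $f\colon M\to W$ \emph{has kernel $K$} if $C(W,M)\cong K[3]$ for a finitely generated free module $K$. In that case $K$ receives a form from the boundary map $K\to H_2(\wt M)$.

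\begin{lemma}\label{lem_dual}
Suppose $M$ is compact and $f\colon M\to W$ has kernel $K$. If the form on $K$ is nonsingular, then $(W,\partial M)$ is a Poincar\'e pair with fundamental class $f_*[M]$.
\end{lemma}

\begin{proof}
Set $Y=\partial M$, and identify $C^{4-*}(M)$ with $Z:=C(M,Y)$ by duality. There are exact triangles
\[
C^{4-*}(W)\xrightarrow{i}Z\xrightarrow{p}K^*[2]
\qquad\text{and}\qquad
K[2]\xrightarrow{j}Z\xrightarrow{q}C(W,Y).
\]
The cones of $qi$ and $pj$ are both isomorphic to the cone of $(i,j)$. Now $pj$ is the adjoint of the form, and $qi$ is cap product with $f_*[M]$. So the latter is an equivalence. As $C(W)$ is perfect, it gives isomorphisms $H^*(W)\cong H_{4-*}(W,Y)$ with all local coefficients, twisted by $w$ on the right. Since $Y$ is a closed manifold with fundamental class $\partial f_*[M]$, the other duality follows from the five lemma.
\end{proof}

Call a basis $x_1,\dots,x_m;\,y_1,\dots,y_m$ of a hermitian form \emph{split} if $\lambda(x_i,x_j)=0$ for all $i,j$ and the matrix $(\lambda(x_i,y_j))$ is invertible. We refer to the $x_i$ as its first half. A form with a split basis is nonsingular.

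\begin{lemma}\label{lem_split}
Suppose a form has a split basis, and every value $\lambda(y,y)$ can be written as $\mu+\bar\mu$ with $\mu\in\Lambda$. Then it has a basis satisfying the relations of Definition \ref{def_hyp}.
\end{lemma}

\begin{proof}
Change the $y_i$ so that $\lambda(x_i,y_j)=\delta_{ij}$. By hypothesis we may write $\lambda(y_i,y_j)=\mu_{ij}+\bar\mu_{ji}$. Replace $y_i$ by $y_i-\sum_j\mu_{ij}x_j$.
\end{proof}

\section{Neighborhoods of Infinity}\label{sec_ends}

In this section and the next, $N$, $\{u_j,v_j\}_{j\in J}$ and $W$ are as in Theorem \ref{thm_main}. We set $\pi=\pi_1(N)=\pi_1(W)$ and let $w$ be the orientation character of $N$. By a theorem of Quinn, an open $4$-manifold is smoothable \cite[thm.~8.2]{FQ}. Fix a smooth structure, and take the spheres $u_j,v_j$ to be smooth.

\begin{definition}
A compact connected smooth submanifold $M\subset N$ of codimension zero is \emph{clean} if $\pi_1(M)\to\pi$ is onto and every component of $U(M):=N\setminus\Int M$ is noncompact. We write $\Omega(M)$ for the set of components of the preimage of $U(M)$ in $\wt N$.
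\end{definition}

Every compact subset of $N$ lies in the interior of a clean submanifold. The $\pi$-set $\Omega(M)$ has finitely many orbits.

For clean $M$, duality identifies $H^k(N,M;B)$ with locally finite homology of $U(M)$ in degree $4-k$. This group vanishes for $k>4$. It vanishes for $k=4$ as well, since every point of $U(M)$ is the start of a proper ray in $U(M)$. Consequently, if $W'$ is obtained from $N$ by attaching $3$-cells, then
\begin{equation}\label{eq_dim}
H^k(W',M;B)=0\qquad\text{for all $k\ge4$ and all $\Lambda$-modules $B$.}
\end{equation}

Let $A\subset N$ be empty or clean. Call the index $j$, and the spheres $u_j,v_j$, \emph{near} to $A$ if $u_j$ or $v_j$ meets $A$, and \emph{far} otherwise. Only finitely many indices are near. Let $W_A\subset W$ be the union of $N$ and the $3$-cells attached along the far spheres. Then $W_\emptyset=W$. The complex $C(W_A,A)$ is perfect, since $W$ differs from $W_A$ by finitely many cells.

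\begin{lemma}[Domination]\label{lem_dom}
Let $x_1,\dots,x_m$ be relative $2$-cycles of $(\wt N,\wt A)$ whose intersection numbers with all lifts of far spheres are zero. Then there is a clean $M$, whose interior contains $A$, the images of the $x_k$ and any prescribed compact set, such that
\[
g\colon C(M,A)\longrightarrow C(W_A,A)
\]
has a right inverse $s$ with $s_*g_*[x_k]=[x_k]$ for all $k$.
\end{lemma}

\begin{proof}
Consider pairs $(M,I)$, where $M$ is clean and contains the given sets in its interior, and $I$ is a finite set of far indices whose spheres lie in $\Int M$. Let $M_I$ be the union of $M$ and the corresponding $3$-cells. Then $C(W_A,A)$ is the filtered union of the complexes $C(M_I,A)$. Being perfect, it admits a map $s_0$ to some $C(M_I,A)$ which is right inverse to the inclusion. The classes $(s_0)_*g_*[x_k]-[x_k]$ vanish in $C(W_A,A)$. After enlarging $(M,I)$ we may assume that they vanish in $C(M_I,A)$.

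Let $F$ be the free module on the spheres indexed by $I$. We have a triangle
\[
F[2]\xrightarrow{i}C(M,A)\xrightarrow{q}C(M_I,A).
\]
These spheres miss $A$, so their Poincar\'e duals lie in $H^2(M,A;\Lambda)$. The duals define a morphism $\rho\colon C(M,A)\to F[2]$, given on homology by
\[
\rho(x)=\sum_{j\in I}\bigl(\lambda(x,v_j)u_j+\lambda(x,u_j)v_j\bigr).
\]
Since the family is hyperbolic, $\rho i$ is the identity. Hence
\[
(q,\rho)\colon C(M,A)\longrightarrow C(M_I,A)\oplus F[2]
\]
is an isomorphism. Let $t$ be the restriction of its inverse to the first summand. As $\rho[x_k]=0$, we have $t_*q_*[x_k]=[x_k]$. Take $s=ts_0$.
\end{proof}

\begin{lemma}[Blocks]\label{lem_block}
\
\begin{enumerate}
\item If $M$ is clean, each member of $\Omega(M)$ has connected boundary.
\item There is a clean $M_0$ such that $\Omega(M)\to\Omega(M_0)$ is bijective for every clean $M\supset M_0$.
\end{enumerate}
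\end{lemma}

\begin{proof}
(1). Write $U=U(M)$. The space $\wt N$ is simply connected and $\wt M$ is connected. By the Mayer--Vietoris sequence, $\partial\wt M\to\wt U$ is an isomorphism on reduced $H_0$.
\medskip

\noindent (2). Let $M_0$ be given by Lemma \ref{lem_dom} with $A=\emptyset$. For clean $M\supset M_0$ the map $C(M)\to C(W)$ has a right inverse, so $H^3(W;\Lambda)\to H^3(M;\Lambda)$ is injective. It is onto by \eqref{eq_dim}. Therefore $H^3(M;\Lambda)\to H^3(M_0;\Lambda)$ is an isomorphism. Duality and excision give isomorphisms
\[
H^3(M;\Lambda)\cong H_1(\wt N,\wt U)\cong\ker\bigl(\Z[\Omega(M)]\to\Z\bigr)
\]
which are natural in $M$. A map of nonempty sets which induces an isomorphism of augmentation kernels is bijective.
\end{proof}

\section{Construction of the Boundary}\label{sec_boundary}

In this section we prove Theorem \ref{thm_main}. We first attach $2$-handles to a large clean submanifold so as to obtain a map to $W$ with free kernel. A second round of $2$-handles then supplies dual classes, which make the form nonsingular. A handle can be attached along only one component of the boundary of the covering space. For this reason both rounds have to respect the blocks of Lemma \ref{lem_block}.

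\subsection{Choice of a cross-section}
Fix $M_0$ as in Lemma \ref{lem_block}. We may assume the spheres are transverse to $\partial M_0$. Set
\[
\Omega=\Omega(M_0)\qquad\text{and}\qquad W^+=W_{M_0}.
\]
The words near and far now refer to $M_0$. The components $V_c$ of the preimage of $W^+\setminus\Int M_0$ are indexed by $c\in\Omega$. Let $Z_c=V_c\cap\partial\wt M_0$, and let $\nu_c\le\pi$ be the stabilizer of $c$.

Choose one lift of each near sphere. Its part in any $V_c$ is a relative cycle of $(\wt N,\wt M_0)$, which we call a \emph{fragment}. There are finitely many nonempty fragments. A lift of a far sphere lies in a single $V_c$, and it has intersection number zero with every lift of a near sphere. Hence it has intersection number zero with every fragment.

Apply Lemma \ref{lem_dom} to $A=M_0$ and the fragments. We obtain a clean $M_1$, containing $M_0$ and the near spheres in its interior, and a right inverse $s$ of
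\[
g\colon C(M_1,M_0)\longrightarrow C(W^+,M_0).
\]
By linearity,
\begin{equation}\label{eq_frag}
s_*g_*[x]=[x]\qquad\text{for every translate $x$ of a fragment.}
\end{equation}

Let $R_c=V_c\cap\wt M_1$. By Lemma \ref{lem_block}, $V_c$ contains exactly one member $U_c$ of $\Omega(M_1)$, and $Y_c:=\partial U_c$ is connected. Thus $R_c$ is a cobordism from $Z_c$ to $Y_c$. The group $\nu_c$ acts freely and cocompactly on $R_c$ and on $Y_c$. Since $Y_c$ is connected, $\nu_c$ is finitely generated, and so $\wt K_0(\Z\nu_c)=0$.

From now on we make choices for one $c$ in each orbit and extend them equivariantly. We write $C(V_c,R_c)$, and similarly for other pairs in a block, for the singular chain complex viewed over $\Z\nu_c$.

\subsection{The first handles}
By excision, $C(W^+,M_1)$ is the sum, over the orbits, of the complexes induced from $C(V_c,R_c)$. It is perfect. Its homology vanishes in degrees at most $1$, and it satisfies \eqref{eq_dim}. Lemmas \ref{lem_induce} and \ref{lem_two} therefore give an exact triangle
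\begin{equation}\label{eq_triangle}
F_c[2]\longrightarrow C(V_c,R_c)\longrightarrow K_c[3]
\end{equation}
in which $F_c$ and $K_c$ are finitely generated free $\Z\nu_c$-modules.

The map $H_2(U_c,Y_c)\to H_2(V_c,R_c)$ is onto, because $V_c$ is obtained from $R_c\cup U_c$ by attaching $3$-cells. So each basis element $e$ of $F_c$ is represented by a $2$-chain $T_e$ in $U_c$ with boundary in $Y_c$. Since $Y_c$ is connected, we may take $\partial T_e$ to be a single loop $\gamma_e$. By general position, the loops $\gamma_e$ project to an embedded link in $\partial M_1$. Its components are trivial in $\pi$, and in particular they preserve orientation.

Let $M_2$ be obtained from $M_1$ by attaching $2$-handles along this link. Extend the inclusion to a map $f\colon M_2\to W^+$ as follows. The loop $\gamma_e$ bounds a singular disc in the universal cover of $W^+$. By the Hurewicz theorem we can alter the disc by a sphere so that it differs from $T_e$ by a boundary. Map the core of the handle to this disc.

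It remains to choose the framings. The spheres $u_j,v_j$ have self-intersection zero, so $w_2$ vanishes on them. Hence the stable tangent bundle of $N$ extends to a stable bundle $\xi$ over $W$. We frame the link so that the identification of the stable tangent bundle with $f^*\xi$ extends from $M_1$ to $M_2$. This is a condition on the parity of each framing.

Let $R'_c$ be the union of $R_c$ and the lifted handles attached to it. It is a cobordism from $Z_c$ to a $3$-manifold $Y'_c$. The latter is connected, as it arises from $Y_c$ by surgery on a locally finite link.

\begin{lemma}\label{lem_duals}
The map $f\colon M_2\to W^+$ has a kernel $K$. There are a basis $\{a\}$ of $K$ and, for each $a$, an element $c=c(a)\in\Omega$ and a class $z_a\in H_2(R'_c,Y'_c)$, such that
\[
\lambda(a',z_a)=\delta_{aa'}\qquad\text{and}\qquad\lambda(u_j,z_a)=\lambda(v_j,z_a)=0
\]
for all basis elements $a'$ and all near indices $j$.
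\end{lemma}

\begin{proof}
The complex $C(M_2,M_0)$ arises from $C(M_1,M_0)$ by adjoining generators with boundaries $\gamma_e$. By the choice of the discs, $f_*\colon C(M_2,M_0)\to C(W^+,M_0)$ is chain homotopic to the extension of $g$ which sends these generators to the chains $T_e$. That extension is the direct sum of maps
\[
g_c\colon C(R'_c,Z_c)\longrightarrow C(V_c,Z_c),\qquad c\in\Omega.
\]
The cone of $g_c$ is the cone of the first map of \eqref{eq_triangle}. So we have triangles
\[
K_c[2]\xrightarrow{i_c}C(R'_c,Z_c)\xrightarrow{g_c}C(V_c,Z_c).
\]
It follows that $f$ has kernel $K=\bigoplus_{c\in\Omega}K_c$, and that the composite
\[
K\longrightarrow H_2(\wt M_2)\longrightarrow H_2(\wt M_2,\wt M_0)=\bigoplus_{c\in\Omega}H_2(R'_c,Z_c)
\]
is the sum of the $i_c$. As a $\Lambda$-basis of $K$ take the union of bases of the $K_c$, for one $c$ in each orbit. Let $c(a)$ be the block to which $a$ belongs.

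Let $s_c\colon C(V_c,Z_c)\to C(R_c,Z_c)\to C(R'_c,Z_c)$ be given by the $(c,c)$-entry of $s$. Since $g$ is block diagonal and $gs$ is the identity, $g_cs_c$ is the identity. Hence there is a morphism
\[
r_c\colon C(R'_c,Z_c)\longrightarrow K_c[2]\qquad\text{with}\quad r_ci_c=1,\quad r_cs_c=0.
\]
If $x$ is a translate of a fragment which lies in $V_c$, then \eqref{eq_frag} gives $[x]=(s_c)_*(g_c)_*[x]$. Therefore $(r_c)_*[x]=0$.

The coordinate of $r_c$ belonging to $a$ is a class in $H^2(R'_c,Z_c;\Z\nu_c)$. Let $z_a\in H_2(R'_c,Y'_c)$ be its Poincar\'e dual in the compact cobordism $R'_c/\nu_c$. The intersection number of $z_a$ with a class of $H_2(\wt M_2)$ depends only on the component of that class in $H_2(R'_c,Z_c)$. The first formula now follows from $r_ci_c=1$. The second follows because the component of any lift of a near sphere is a translate of a fragment.
\end{proof}

\subsection{The second handles}
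Represent $z_a$ by a map of a compact oriented surface $S_a$ into $R'_c\setminus Z_c$, where $c=c(a)$, with boundary in $Y'_c$. Since $Y'_c$ is connected, we may add a disc and bands in $Y'_c$ to make $\partial S_a$ a single circle. By general position, the $S_a$ project to properly immersed surfaces in $M_2$, with finitely many transverse double points, whose boundaries form an embedded link.

\begin{lemma}\label{lem_cross}
The surfaces can be chosen so that $S_a\cdot hS_{a'}=0$ for all $h\in\pi$ and all $a,a'$ with $(h,a')\neq(1,a)$.
\end{lemma}

\begin{proof}
Consider a double point in $M_2$ which lifts to a point of $S_a\cap hS_{a'}$, where $(h,a')\ne(1,a)$. Surfaces in different blocks are disjoint, so $hS_{a'}$ lies in $R'_c$ with $c=c(a)$. We can therefore join $\partial S_a$ to $h\,\partial S_{a'}$ by an arc in the connected manifold $Y'_c$. Generically its projection is an embedded arc whose interior misses the link. Perform a crossing change of the link guided by this arc, and add the trace of the homotopy to the surfaces in an outer collar of $M_2$.

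This does not alter the classes $z_a$. It creates one new double point, which again lifts to a point of $S_a\cap hS_{a'}$. Its sign can be prescribed by inserting a half twist along the arc. We give it the sign opposite to that of the original point. Doing this once for each of the original double points proves the lemma.
\end{proof}

Let $M_3$ be obtained from $M_2$ by attaching $2$-handles along the link formed by the $\partial S_a$. Let $b_a\in H_2(\wt M_3)$ be the class of $S_a$ capped off by the core of its handle. Choose the framings so that $b_a\cdot b_a=0$. By Lemmas \ref{lem_duals} and \ref{lem_cross},
\begin{equation}\label{eq_gram}
\lambda(b_a,b_{a'})=0,\qquad\lambda(b_a,a')=\delta_{aa'},\qquad\lambda(b_a,u_j)=\lambda(b_a,v_j)=0
\end{equation}
for all $a,a'$ and all near $j$.

Using the Hurewicz theorem again, extend $f$ to a map $M_3\to W^+$ with $f_*(b_a)=0$. The stable isomorphism between the tangent bundle and $f^*\xi$ also extends. Indeed, the obstruction on the handle belonging to $a$ lies in $\pi_1(O)=\Z/2$, and it is the value of $w_2(\wt M_3)-f^*w_2(\xi)$ on $b_a$. The first term vanishes because $b_a\cdot b_a=0$, and the second because $f_*(b_a)=0$.

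\begin{proof}[Proof of Theorem \ref{thm_main}]
Set $Y=\partial M_3$, which is nonempty, and regard $f$ as a map $M_3\to W$. The complex $C(W,M_3)$ is an iterated extension of three free modules, each placed in degree $3$. They are $K$, the module on the second handles, and the module on the $3$-cells of $W\setminus W^+$. Thus $f$ has a kernel. It has a basis which maps to the classes $a$, $b_a$, and $u_j,v_j$ for near $j$, in $H_2(\wt M_3)$.

Take the $b_a$ and the $u_j$ as the first half of this basis, and the $a$ and the $v_j$ as the second. By \eqref{eq_gram} the form vanishes on the first half, and the pairing between the halves has matrix
\[
\begin{pmatrix}1&0\\ *&1\end{pmatrix}.
\]
So the basis is split. By Lemma \ref{lem_dual}, $(W,Y)$ is a Poincar\'e pair, and $f$ is a degree one normal map which is the identity on $Y$. In particular $f$ is split surjective on homology, and its kernel is the kernel of $H_2(\wt M_3)\to H_2(\wt W)$.

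It remains to correct the fundamental group. Since $\pi$ is finitely presented, the kernel of $\pi_1(M_3)\to\pi$ is normally generated by finitely many circles. We do surgery on these in the interior, one at a time, preserving the normal data \cite[thm.~1.1]{Wall2}.

We claim that each surgery preserves the existence of a kernel with a split basis. Up to homotopy, the trace is obtained from the old manifold by attaching a $2$-cell, and from the new one by attaching a $3$-cell along the belt sphere $x$. So the new map has a kernel. Its basis consists of the old basis, pushed off the circle, together with $x$ and a class $y$ which runs once over the $2$-cell. The sphere $x$ is embedded with trivial normal bundle and misses the old classes, and $\lambda(x,y)$ is a unit. Adding $x$ to the first half and $y$ to the second proves the claim.

We arrive at a compact smooth manifold $M$ with $\partial M=Y$ and a map $f\colon M\to W$. It is an isomorphism on fundamental groups, and its kernel has a split basis. Each class $y$ of the kernel is represented by an immersed sphere, so $\lambda(y,y)=\mu+\bar\mu+e$, where $e$ is the normal Euler number \cite[thm.~5.2]{Wall2}. This number is even, because $w_2(M)=f^*w_2(\xi)$ vanishes on $y$. By Lemma \ref{lem_split} the kernel has a basis which is a hyperbolic family in $M$. Attach $3$-cells along it and extend $f$ over them. The resulting map to $W$ is an isomorphism on fundamental groups and on the homology of the universal covers. It is therefore a homotopy equivalence, and $(W,Y)$ is stably a manifold.
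\end{proof}

\section{Manifolds and Groups}\label{sec_app}

We use the following form of Freedman's theorem \cite[chap.~5]{FQ}, \cite[chap.~20]{DET}. Let $M$ be a $4$-manifold with good fundamental group. Let $u_j,v_j$ be finitely many framed immersed spheres with $\lambda(u_i,u_j)=0$ and $\lambda(u_i,v_j)=\delta_{ij}$, and suppose the self-intersection invariants $\mu(u_j)$ vanish. Then the $u_j$ are regularly homotopic to disjoint framed locally flat embeddings which have geometrically transverse spheres.

\begin{proof}[Proof of Corollary \ref{cor_good}]
By Theorem \ref{thm_core}, $W$ is homotopy equivalent to a compact manifold $M$ with $3$-cells attached along a hyperbolic family. The spheres of the family have even Euler numbers, so they can be represented by framed immersions. Then $\mu(u_j)+\overline{\mu(u_j)}=\lambda(u_j,u_j)=0$. In the absence of orientation-reversing elements of order two, the map $\mu\mapsto\mu+\bar\mu$ is injective on $\Lambda/\{r-\bar r\}$. Hence $\mu(u_j)=0$.

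Embed the $u_j$ and do surgery on them. The transverse spheres ensure that the fundamental group is unchanged, and the surgery kills the kernel \cite[chap.~5]{Wall2}. The result is a compact manifold homotopy equivalent to $W$.
\end{proof}

For Theorem \ref{thm_group} we need Davis's reflection group trick \cite[chap.~11]{Davis}. Let $X$ be a connected finite complex, and let $Y\subset X$ be a subcomplex triangulated as a flag complex with vertex set $S$. For $v\in S$ let $Y_v$ be the closed star of $v$ in the barycentric subdivision. Define
\[
P(X)=\bigl((\Z/2)^S\times X\bigr)/\sim,
\]
where $(h,x)\sim(h+v,x)$ whenever $x\in Y_v$. The projection $P(X)\to X$ is a retraction. Davis proves that $P(X)$ is aspherical if $X$ is. The same construction, applied to a compact manifold $M$ with $Y=\partial M$, gives a closed manifold $P(M)$.

\begin{proof}[Proof of Theorem \ref{thm_group}]
$(1)\Rightarrow(2)$. We may take $X=M\cup\bigcup e^3$ and $Y=\partial M$ as in Definition \ref{def_hyp}. Choose a flag triangulation of the $3$-manifold $Y$. The aspherical space $P(X)$ is obtained from the closed manifold $P(M)$ by attaching $3$-cells along a copy of the given family in each copy of $M$. Spheres in different copies are disjoint, so together they form a hyperbolic family. Thus $P(X)$ is stably a manifold. It retracts to $X$, so $\pi$ is a retract of its fundamental group. Since $Y\ne\emptyset$, duality shows that $\pi$ has cohomological dimension at most three. Hence its index is infinite.
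\medskip

\noindent $(2)\Rightarrow(3)$ is immediate.
\medskip

\noindent $(3)\Rightarrow(1)$. Write $P=N_0\cup\bigcup e^3$ with $N_0$ a closed manifold. Let $W\supset N$ be the covering spaces of $P\supset N_0$ which correspond to $\pi$. Then $N$ is open, and the lifts of the spheres form a hyperbolic family in $N$. The space $W$ is a $K(\pi,1)$, so it has finite homotopy type. Apply Theorem \ref{thm_main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_action}]
Let $W$ be the quotient of the interior of the contractible manifold. If $W$ is closed, there is nothing to prove. Otherwise, apply Theorem \ref{thm_core} and then the implication $(1)\Rightarrow(2)$ of Theorem \ref{thm_group}.
\end{proof}

\begin{remark}
For $\pi$ as in Theorem \ref{thm_group}, duality gives $H^2(\pi;\Z\pi)\cong H_1(\wt Y)$, up to the twist by $w$. So this module is a direct sum of modules induced from the boundary subgroups. Theorem \ref{thm_group} and Corollary \ref{cor_action} make the existence of such a splitting a necessary condition for a $K_0$-trivial group of type $F$ to act freely and properly on a contractible $4$-manifold.
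\end{remark}

\section{Higher Dimensions}\label{sec_high}

In this section we prove Theorem \ref{thm_high}. The idea is to store a $2$-adic integer in the end of $W$, invisibly to homology. A core would transfer this number to a finitely presented group.

Let $\alpha$ be a $2$-adic integer with $\alpha\equiv3\pmod 4$. For $j\ge1$ set
\[
G_j(\alpha)=G_j=\Z/2^j\rtimes\Z,
\]
where the generator of $\Z$ acts by multiplication by $\alpha$. Let $\gamma_k$ denote the terms of the lower central series. As $\alpha-1$ is twice a unit, $G_j/\gamma_{k+1}=G_k$ for $1\le k\le j$. In particular $H_1(G_j)=\Z\oplus\Z/2$. The Wang sequence identifies $H_2(G_j)$ naturally with the kernel $2^{j-1}\Z/2^j\Z$ of $\alpha-1$. Hence the projection $G_{j+1}\to G_j$ is an isomorphism on $H_1$ and zero on $H_2$.

\begin{lemma}\label{lem_tower}
There are finite $2$-complexes $L_j$ with $\pi_1(L_j)=G_j$, and maps $p_j\colon L_{j+1}\to L_j$ which induce the projections and are zero on $H_2(-;\Z)$.
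\end{lemma}

\begin{proof}
Choose any such complexes, and any maps inducing the projections. By Hopf's theorem, $(p_j)_*$ carries $H_2(L_{j+1})$ into the Hurewicz image of $\pi_2(L_j)$. The group $H_2(L_{j+1})$ is a summand of the free abelian group of cellular $2$-chains. So there is a homomorphism from the $2$-chains to $\pi_2(L_j)$ which lifts $(p_j)_*$ on the cycles. Alter $p_j$ on each $2$-cell by subtracting the value of this homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_high}]
Take the $L_j$ simplicial. Embed $L_1$ in $S^n$ with regular neighborhood $Q_1$. As $n\ge5$, the map $L_2\to L_1\subset\Int Q_1$ is homotopic to a piecewise linear embedding. Let $Q_2\subset\Int Q_1$ be a regular neighborhood of its image, and continue in this way. Put
\[
W=W(\alpha)=\bigcup_j\,(S^n\setminus Q_j).
\]
Each $L_j$ has codimension at least three, so $W$ is simply connected. For any abelian group $B$, Alexander duality gives
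\[
\wt H_q(W;B)\cong\colim_j\wt H^{n-1-q}(L_j;B).
\]
By Lemma \ref{lem_tower}, the reduced integral homology of $W$ is $\Z$ in degree $n-2$ and $\Z/2$ in degree $n-3$, and vanishes otherwise. Therefore $W$ has finite homotopy type.

Suppose $M\subset W$ is a compact submanifold of codimension zero whose inclusion is a homology equivalence. After removing a collar we may assume $\partial M$ is bicollared. Then $O=S^n\setminus\Int M$ is a compact manifold, and $Q_j\subset O$ for large $j$. By naturality of Alexander duality,
\[
H^*(O;B)\longrightarrow\colim_jH^*(Q_j;B)
\]
is an isomorphism. Take $B=\mathbb Q/\Z$. It follows that $O$ is connected, that $H_1(Q_j)\to H_1(O)$ is an isomorphism for large $j$, and that $H_2(O)=0$.

Set $\Gamma=\pi_1(O)$, a finitely presented group with $H_2(\Gamma)=0$. Stallings proved that a homomorphism which is an isomorphism on $H_1$ and onto on $H_2$ induces isomorphisms of all lower central quotients \cite{Stallings}. Applying this to $G_j\to\Gamma$ for large $j$, we get
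\[
\Gamma/\gamma_{k+1}\cong G_k(\alpha)\qquad\text{for all }k\ge1.
\]
The group $G_k(\alpha)$ determines $\alpha^{\pm1}$ modulo $2^k$, through the action on its torsion subgroup. Hence $\Gamma$ determines the set $\{\alpha,\alpha^{-1}\}$. There are only countably many finitely presented groups. So $W(\alpha)$ has the required property for all but countably many $\alpha$.
\end{proof}

\section{Historical Remarks}\label{sec_history}

The closest antecedent of Theorem \ref{thm_group} is due to Kapovich and Kleiner \cite{KK}. They show that a duality group of dimension $n-1$ which acts freely on a coarse Poincar\'e duality space of dimension $n$ is the ambient group of a Poincar\'e duality pair of groups. The boundary subgroups are the stabilizers of the deep complementary components, and Lemma \ref{lem_block} is a version of that idea. In their setting the boundary is a union of classifying spaces of these stabilizers. When $n=4$ and $H^2(\pi;\Z\pi)\ne0$ this is impossible, since the boundary is then never $\pi_1$-injective \cite{DH}. Section \ref{sec_boundary} supplies the boundary in that case. On the other hand, the theorem of Kapovich and Kleiner holds in all dimensions and needs no hypothesis on $\wt K_0$.

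Projective class obstructions at an end go back to Siebenmann \cite{Sieb}, and Freedman and Quinn adapted his theory to dimension four \cite[sec.~11.9]{FQ}. These theorems assume that neighborhoods of infinity are finitely dominated, with stable fundamental group. Finite homotopy type implies neither condition. Our argument replaces the fundamental group of a neighborhood of infinity by its image $\nu_c$ in $\pi$, over which finiteness is automatic by Lemma \ref{lem_induce}. The use of crossing changes to prescribe intersection numbers in Lemma \ref{lem_cross} is the low-dimensional form of Wall's realization construction \cite[thm.~5.8]{Wall2}.

Lastly, Venema \cite{Venema} showed that finite homotopy type does not guarantee a compact core. Theorem \ref{thm_high} excludes cores in the weaker, homological sense. Its proof rests on the familiar observation that there are more towers of nilpotent groups than there are finitely presented groups.

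\end{document}
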